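\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Optimal H\"older bounds for $k$-wise interactions]{On elliptic systems with $k$-wise interactions: optimal uniform H\"older bounds without minimality}
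\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study competition--diffusion systems in dimension $N\ge2$ in which $d$ nonnegative densities interact $k$ at a time, $3\le k\le d$. We prove H\"older bounds, uniform in the competition parameter, in the interior and up to the boundary, for all solutions and not only for energy minimizers. They hold for every exponent below a number $\nu_{N,k}$, defined by a min--max eigenvalue problem on the sphere and independent of $d$.

If $N=2$ or $N\ge k-1$, the bounds hold with the exponent $\nu_{N,k}$ itself and fail with every larger one. In the plane $\nu_{2,k}=k/(2k-2)$. For $N\ge k-1$ the exponent does not depend on $N$ and is optimal even for minimizers; it equals $3/4$ for $k=3$ and has order $(\log k)/k$.
\end{abstract}

\maketitle

\section{Introduction and main results}

When densities compete in groups of $k$, strong competition separates them only partially: in the limit, up to $k-1$ of them can be positive at the same point. Fix integers $3\le k\le d$ and $N\ge2$. Write $[d]=\{1,\dots,d\}$ and $u_J=\prod_{j\in J}u_j$, and fix a coefficient $\gamma_J>0$ for each $J\subseteq[d]$ with $|J|=k$. We consider, for $\beta>0$, the system
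\begin{equation}\label{sys}
-\Delta u_i=-\beta u_i\sum_{\substack{J\subseteq[d]\setminus\{i\}\\|J|=k-1}}\gamma_{J\cup\{i\}}u_J^2+f_i,\qquad u_i\ge0,\qquad i=1,\dots,d.
\end{equation}
Giaretto \cite[Theorems 1.2 and 1.4]{Gia} proved that solutions which minimize the energy satisfy $C^{0,\alpha}$ estimates independent of $\beta$, for $\alpha$ below a threshold $\bar\nu\le2/k$. That paper leaves two questions open:
\begin{itemize}
\item[($i$)] can the minimality assumption be removed?
\item[($ii$)] what is the best exponent, and does it depend on $d$?
\end{itemize}
We answer ($i$) in all cases. We answer ($ii$) when $N=2$ or $N\ge k-1$, which includes every dimension for $k=3,4$.

\subsection*{Basic notation}
\begin{itemize}
\item A \emph{solution} is a bounded weak solution $\mf u$ of \eqref{sys} with $\mf f\in L^\infty$, and $F=\|\mf f\|_\infty$. Solutions belong to $W^{2,p}_\loc$ for all $p<\infty$. The nonlinearities of \cite{Gia} are included by taking $f_i(x)=f_{i,\beta}(x,u_i(x))$.
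\item We write \eqref{sys} as $\Delta u_i=V_iu_i-f_i$, and set $W(\mf u)=\sum_{|J|=k}\gamma_Ju_J^2$. We may assume $\gamma_J\ge1$. The maps $\mf u\mapsto t\mf u(x_0+r\,\cdot)$ send solutions to solutions, changing only $\beta$ and $\mf f$.
\item A tuple of functions is \emph{admissible} if they are nonnegative, none of them is zero, and their product vanishes a.e.
\item Constants may depend on $N,k,d$ and the $\gamma_J$, but never on $\beta$.
\end{itemize}

\subsection{Uniform H\"older estimates for arbitrary solutions}
For $\phi\in H^1(\Sph^{N-1})$ let $\cR(\phi)=\int|\nabla\phi|^2/\int\phi^2$. For $k\geq2$, define $\nu_{N,k}>0$ by
\begin{equation}\label{nu}
\nu_{N,k}(\nu_{N,k}+N-2)=\min\Big\{\max_{1\le i\le k}\cR(\phi_i):\ (\phi_1,\dots,\phi_k)\text{ admissible in }H^1(\Sph^{N-1})\Big\}.
\end{equation}
The minimum is attained, by Rellich's theorem. We put $\nu_{N,1}=+\infty$. Our estimates hold for all exponents $\alpha$ such that
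\begin{equation}\label{range}
0<\alpha<\nu_{N,k},\qquad\text{or}\qquad \alpha=\nu_{N,k}\ \text{ and }\ \big(N=2\text{ or }N\ge k-1\big).
\end{equation}

\begin{theorem}[Interior uniform H\"older bounds]\label{thm:int}
Let $\alpha$ satisfy \eqref{range}. There is $C>0$ such that, for every $\beta>0$, every solution in $B_1$ satisfies
\begin{equation}\label{est}
[\mf u]_{C^{0,\alpha}(B_{1/2})}\le C\big(\osc_{B_1}\mf u+\|\mf f\|_{L^\infty(B_1)}\big).
\end{equation}
\end{theorem}

\begin{theorem}[Global uniform H\"older bounds]\label{thm:glob}
Let $\alpha$ satisfy \eqref{range} and let $\Omega$ be a bounded $C^1$ domain. There is $C>0$ with the following property. Let $\boldsymbol\psi\ge0$ be Lipschitz on $\overline\Omega$, with $\psi_J\equiv0$ whenever $|J|=k$. Then, for every $\beta>0$, every solution in $\Omega$ with $\mf u-\boldsymbol\psi\in H^1_0(\Omega)$ satisfies
\[
[\mf u]_{C^{0,\alpha}(\overline\Omega)}\le C\big(\|\mf u\|_\infty+\|\mf f\|_\infty+\operatorname{Lip}\boldsymbol\psi\big).
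\]
\end{theorem}

\subsection{The exponent, its optimality, and the limit problem}

\begin{theorem}[Value of the exponent]\label{thm:nu}
\leavevmode
\begin{itemize}
\item[($i$)] $\nu_{2,k}=\frac{k}{2(k-1)}$.
\item[($ii$)] $\nu_{N,k}$ is strictly decreasing in $k$ and nonincreasing in $N$. For $k\geq3$ and all $N\ge k-1$ it equals $\nu_k:=\nu_{k-1,k}$. In particular $\nu_{N,3}=3/4$ for every $N\geq2$.
\item[($iii$)] $\frac{\log k}{4k}\le\nu_k\le\frac{18\log k}{k}$ for $k\geq3$.
\end{itemize}
\end{theorem}

The threshold of \cite{Gia} is defined by averaging the characteristic exponents of the $\phi_i$, where \eqref{nu} takes their maximum. Hence $\bar\nu\le\min\{\nu_{N,k},2/k\}$.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $N=2$ or $N\ge k-1$. There are solutions $\mf u_\beta$ in $B_1$, with $\mf f=0$, which are bounded in $L^\infty$ and, as $\beta\to\infty$, unbounded in $C^{0,\alpha}(B_{1/2})$ for every $\alpha>\nu_{N,k}$. If $N\ge k-1$, they can be chosen to minimize the energy with a fixed trace.
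\end{theorem}

A \emph{segregated minimizer} is a map $\mf v\in H^1_\loc$ which minimizes the Dirichlet integral, under compactly supported perturbations, among nonnegative maps with $v_J=0$ for all $|J|=k$.

\begin{corollary}\label{cor}
Segregated minimizers belong to $C^{0,\alpha}_\loc$ for every $\alpha$ in \eqref{range}. For $N\ge k-1$, their optimal regularity is exactly $C^{0,\nu_k}_\loc$, for every $d\ge k$.
\end{corollary}

\subsection{Main novelties}
Minimality is used in \cite{Gia} when at most $k-1$ components survive in a limit, to show that they cannot have a free boundary. We replace it by Proposition \ref{prop:key}: in that situation, the minimum of the surviving components is superharmonic. Its proof is potential-theoretic and needs no a priori continuity estimate.

The second ingredient is a dimension reduction for \eqref{nu}. It shows that for $N\ge k-1$ the optimal configurations are also optimal in Gauss space, and therefore generate energy-minimizing cones. The same Gaussian inequality yields the endpoint estimate.

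\subsection{Previous works on partial segregation phenomena}
For $k=2$, uniform H\"older bounds for all solutions are due to Noris, Tavares, Terracini and Verzini \cite{NTTV}, whose blow-up scheme we use, and Lipschitz bounds to Soave and Zilio \cite{SZ}. Dancer, Wang and Zhang \cite{DWZ} excluded interfaces with the same density on both sides; Proposition \ref{prop:key} is a $k$-wise counterpart of this fact.

For $d=k=3$, Soave and Terracini \cite{ST1,ST2} proved uniform bounds for minimizers for all $\alpha<3/4$, and optimal $C^{0,3/4}$ regularity of the limits. They asked in \cite[Section 1.1]{ST2} whether the bounds are uniform in $C^{0,3/4}$. Theorem \ref{thm:int} shows that they are, for all solutions.

The closest work is by Giaretto and Soave \cite{GS}, and it concerns minimizers. In the plane they reach every $\alpha<k/(2k-2)$, and every $\alpha<3/4$ when $k=4$. For $N\ge3$ their improvement is conditional on a lower bound for the degrees of minimizing cones. They also describe the free boundary when $d=k$; we use this in Lemma \ref{lem:indep}, which is needed only for the endpoint. Comparing their result for $k=4$ with Theorem \ref{thm:sharp} shows that, in the plane, general solutions are less regular than minimizers.

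Problem \eqref{nu} is an overlapping version of the spectral minimal partitions of \cite{HHT}. Testing with conformal maps goes back to Hersch \cite{He}, and dimension reduction through the second variation along translations is used for Gaussian partitions in \cite{HT,MN}. Our monotonicity formulas are variants of those in \cite{ACF,Po,We}.

\subsection{Further perspectives}
For $3\le N\le k-2$ we prove the bounds for $\alpha<\nu_{N,k}$, but neither the endpoint estimate nor optimality. For $k\ge4$ we have no closed formula for $\nu_k$; the regular simplex in $\R^{k-1}$ is the natural candidate for the optimal configuration.

\subsection*{Structure of the paper}
Section \ref{s:pre} studies \eqref{nu} and proves Theorem \ref{thm:nu}. Section \ref{s:liou} contains the Liouville-type theorem. Theorems \ref{thm:int} and \ref{thm:glob} are proved in Sections \ref{s:int} and \ref{s:glob}, and Theorem \ref{thm:sharp} and Corollary \ref{cor} in Section \ref{s:lim}.

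\section{Preliminaries on the overlapping partition problem}\label{s:pre}

We denote by $\av{\cdot}$ the mean for the standard Gaussian measure on $\R^n$, by $\|\cdot\|$ the corresponding $L^2$ norm, and by $H^1_G$ the Gaussian Sobolev space, which embeds compactly in $L^2$. We set
\[
\Lambda\phi=x\cdot\nabla\phi,\qquad q_a(\phi)=\av{|\nabla\phi|^2-a\phi^2}.
\]
If $U=|x|^a\phi(x/|x|)$ in $\R^N$, with $a>0$, polar coordinates give
\begin{equation}\label{polar}
q_a(U)=c\int_{\Sph^{N-1}}\big(|\nabla\phi|^2-a(a+N-2)\phi^2\big),\qquad c>0.
\end{equation}
This is $\le0$ if $U$ is nonnegative and subharmonic. By \eqref{polar}, $\nu_{N,k}$ is the least $a$ for which there is an admissible $a$-homogeneous $k$-tuple with $q_a(U_i)\le0$ for all $i$. For $a=\nu_{N,k}$ we call such a tuple an \emph{optimal cone}. Adding a dummy variable shows that $\nu_{N+1,k}\le\nu_{N,k}$.

\subsection{Basic properties}
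If $\phi\in H^1(\Sph^1)$ has a zero and is positive on a set of length $L$, then $\cR(\phi)\ge(\pi/L)^2$. In an admissible $k$-tuple, some component vanishes on a set of length at least $2\pi/k$. Hence $\nu_{2,k}\ge\nu:=k/(2k-2)$. Equality is attained by the rotations of $\sin(\nu\theta)\mf 1_{[0,\pi/\nu]}$ through multiples of $2\pi/k$. This proves Theorem \ref{thm:nu}($i$), and gives $\nu_{N,k}<1$ for $k\ge3$.

\begin{lemma}\label{lem:slack}
Let $\lambda>0$ and $Q(\phi)=\int(|\nabla\phi|^2-\lambda\phi^2)$, on a sphere or a Gauss space of dimension at least $2$. If an admissible $k$-tuple has $Q(\phi_i)\le0$ for all $i$ and $Q(\phi_j)<0$ for some $j$, then there is an admissible $k$-tuple with $Q<0$ in every component.
\end{lemma}
\begin{proof}
For $i\ne j$, the distribution $Q(\phi_i,\cdot)$ is not zero, since $Q(\phi_i,1)<0$. Choose a point $p_i$ in its support. Points have zero capacity, so by truncating $\phi_j$ and multiplying it by a cut-off we can make it vanish near all the $p_i$, keeping $Q(\phi_j)<0$. Now replace $\phi_i$ by $|\phi_i+s\eta_i|$, where $\eta_i$ is supported near $p_i$, $Q(\phi_i,\eta_i)<0$, and $s>0$ is small.
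\end{proof}

Applying the lemma to an optimal $(k-1)$-tuple together with a constant gives $\nu_{N,k}<\nu_{N,k-1}$ for $N\ge3$. For $N=2$ this follows from the explicit value.

\subsection{Dimension reduction}
The next result completes Theorem \ref{thm:nu}($ii$).

\begin{proposition}\label{prop:dim}
If $N\ge k\ge3$, then $\nu_{N,k}=\nu_{N-1,k}$.
\end{proposition}
\begin{proof}
Let $\nu=\nu_{N,k}$, $a\in(\nu,1)$, $\lambda=a(a+N-2)$ and $p=2a+N-1>2$. Let $(\phi_i)$ maximize $\prod_i(\lambda-\cR(\phi_i))$ among admissible tuples with $\int\phi_i^2=1$ and $\cR(\phi_i)\le\lambda$. Put $\cR_i=\cR(\phi_i)$ and $t_i=(\lambda-\cR_i)^{-1}$. As $a\downarrow\nu$, every weak limit of these tuples is optimal for \eqref{nu}. By Lemma \ref{lem:slack} all its Rayleigh quotients equal $\nu(\nu+N-2)$, so $t_i\to\infty$ for every $i$.

The variations $\phi_i(1+sg)$, and the domain variations along a vector field $Y$, give
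\begin{gather}
\int g|\nabla\phi_i|^2=\int\phi_i^2\big(\cR_ig+\tfrac12\Delta g\big),\label{E1}\\
\sum_it_i\int\big[(|\nabla\phi_i|^2-\cR_i\phi_i^2)\dv Y-2\nabla\phi_i\cdot DY\nabla\phi_i\big]=0.\label{E2}
\end{gather}
Let $e$ be a unit vector and $z=e\cdot x$. Take $Y=z\nabla z$, so that $DY=\nabla z\otimes\nabla z-z^2\mathrm{Id}$ and $\dv Y=1-Nz^2$. By \eqref{E2}, and \eqref{E1} with $g=z^2$ and $g=\dv Y$,
\[
\sum_it_i\int(\nabla z\cdot\nabla\phi_i)^2=\sum_it_i\int\phi_i^2\Big(\cR_iz^2+\big(1-\tfrac N2\big)(1-Nz^2)\Big).
\]
Since $2\int z\phi_i\nabla z\cdot\nabla\phi_i=-\int\phi_i^2\dv Y$, it follows that
\begin{equation}\label{E3}
\sum_it_i\int(\nabla z\cdot\nabla\phi_i+az\phi_i)^2=\frac{p-1}2\,S-\sum_i\int z^2\phi_i^2,\qquad S:=\sum_it_i\int\phi_i^2\big((p+1)z^2-1\big).
\end{equation}

To bound $S$, let $\omega=\cosh s+z\sinh s$, and let $T$ be the M\"obius map of the sphere with conformal factor $1/\omega$. Define an admissible tuple by $\tilde\phi_i\circ T=\omega^{-a}\phi_i$. Then
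\[
\int\tilde\phi_i^2=\int\omega^{-p}\phi_i^2,\qquad \int|\nabla\tilde\phi_i|^2=\int\omega^{3-N}|\nabla(\omega^{-a}\phi_i)|^2.
\]
Expanding the square and using \eqref{E1} with $g=\omega^{2-p}$, we get
\[
\int\big(|\nabla\tilde\phi_i|^2-\lambda\tilde\phi_i^2\big)=\int\phi_i^2\big(-t_i^{-1}\omega^{2-p}+\omega^{-p}\,\Xi\big),
\]
where
\[
\Xi=\lambda(\omega^2-1)+\tfrac{3-N}2\omega\Delta\omega+\Big(a^2+\tfrac{(N-3)(p-1)}2\Big)|\nabla\omega|^2=\tfrac{p-2}2\big(\omega^2+(p-2)\omega\cosh s-(p-1)\big).
\]
Here we used $\Delta\omega=(N-1)(\cosh s-\omega)$ and $|\nabla\omega|^2=2\omega\cosh s-\omega^2-1$. Thus
\[
\omega^{-p}\,\Xi=\tfrac{p-2}2\Big(pzs+(p-1)\big(1-(p+1)z^2\big)s^2\Big)+O(s^3).
\]
With $b_i=\int x\phi_i^2\in\R^N$, we obtain
\[
t_i\big(\lambda-\cR(\tilde\phi_i)\big)=1+s\Big(2-\tfrac{p(p-2)}2t_i\Big)b_i\cdot e+O(s^2).
\]
The product of these quantities is maximal at $s=0$, for every $e$. As the $t_i$ are large, the vectors $b_1,\dots,b_k$ are linearly dependent. Since $N\ge k$, we can choose $e$ orthogonal to all of them. The coefficient of $s^2$ in the product is then $\frac12(p-1)(p-2)S+O(1)$, uniformly in $a$, and it must be nonpositive. Hence $S\le C$.

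By \eqref{E3} and $t_i\to\infty$, we have $\nabla z\cdot\nabla\phi_i+az\phi_i\to0$ in $L^2$ for each $i$. Along a subsequence we obtain an optimal cone $\mf U$ and a unit vector $e$ with $\partial_e\mf U=0$. Dropping this variable gives $\nu_{N-1,k}\le\nu$.
\end{proof}

\begin{proposition}\label{prop:gauss}
In a Gauss space of any dimension, every admissible $k$-tuple satisfies $\max_iq_{\nu_k}(\phi_i)\ge0$.
\end{proposition}
\begin{proof}
Suppose that $q_{\nu_k}(\phi_i)<0$ for all $i$, in $\R^n$. After a cut-off, the $\phi_i$ have compact support. On $\Sph^{N-1}$ consider $\Phi_i(x)=\phi_i(\sqrt N(x_1,\dots,x_n))$. The density of $\sqrt N(x_1,\dots,x_n)$ converges locally uniformly to the Gaussian one, so $\limsup_N\cR(\Phi_i)/N<\nu_k$. For large $N$ this contradicts $\nu_{N,k}=\nu_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nu}($iii$)]
Some component $\phi$ of an optimal cone in $\R^{k-1}$ vanishes on a set $Z$ of Gaussian measure $1/k$. Normalize $\|\phi\|=1$ and put $g=\phi-\av\phi$. By the Gaussian Poincar\'e inequality, $\av{g^2}\le\nu_k$ and $\av\phi^2\ge1-\nu_k$. The entropy inequality with the function $(\log k)\mf 1_Z$ and the logarithmic Sobolev inequality $\operatorname{Ent}(g^2)\le2\av{|\nabla g|^2}$ give
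\[
(1-\nu_k)\frac{\log k}k\le\av{g^2\mf 1_Z}\log k\le\operatorname{Ent}(g^2)+\av{g^2}\log2\le3\nu_k.
\]
This proves the lower bound.

For the upper bound we may assume $k\ge9$. In $\R^k$ let $M=\max_jx_j$, $\delta=(\log k)^{-1/2}$ and $\phi_i=\min\{1,(M-x_i)/\delta\}$. A shift of $x_i$ by $\delta$, symmetry, and Jensen's inequality show that $\{\phi_i<1\}$ has Gaussian measure
\[
k^{-1}\av{e^{\delta M-\delta^2/2}}\le k^{-1}\av{e^{M/\delta}}^{\delta^2}\le e^{3/2}/k\le1/2.
\]
On this set $|\nabla\phi_i|^2\le2\log k$. Proposition \ref{prop:gauss} gives $\nu_k\le4e^{3/2}(\log k)/k$.
\end{proof}

\subsection{Optimal cones minimize the energy}

\begin{proposition}\label{prop:min}
Let $N\ge k-1$ and let $\mf U$ be an optimal cone in $\R^N$. There are $c_1,\dots,c_k>0$ such that $(\sqrt{c_i}\,U_i)_i$ is a segregated minimizer.
\end{proposition}
\begin{proof}
Write $\nu=\nu_k$. A \emph{competitor} is a nonnegative $\mf V\in H^1_\loc$ with $\prod V_i=0$ which equals $\mf U$ outside a ball. Let $\delta(\mf V)\in\R^k$ have entries $\int(|\nabla V_i|^2-|\nabla U_i|^2)$. We claim that no convex combination $\sum_at_a\delta(\mf V^a)$ has all its entries negative.

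Suppose that one does. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ near infinity and to $0$ on a ball $B$ outside which all the $\mf V^a$ equal $\mf U$. Join $\mf V^a$ to $\mf U$ through the competitors
\[
\mf V^a_s=(1-s+s\chi)\mf V^a\quad(0\le s\le1),\qquad \mf V^a_s=(s-1+(2-s)\chi)\mf U\quad(1\le s\le2).
\]
Choose disjoint compact intervals $I_a\subset\R$ of Gaussian measure $t_a/2$. For small $r$, define on $\R^N\times\R$
\[
\boldsymbol\Phi(x,y)=r^\nu\mf V^a_s(x/r)\quad\text{if }s:=\dist(y,I_a)/r\le2,\qquad \boldsymbol\Phi(x,y)=\mf U(x)\quad\text{elsewhere}.
\]
The transition layers contribute $O(r^{N-1+2\nu})$ to the energy, and the $L^2$ terms change by $O(r^{N+2\nu})$. Therefore, for some $c>0$,
\[
q_\nu(\Phi_i)=q_\nu(U_i)+c\,r^{N-2+2\nu}\Big(\sum_at_a\delta_i(\mf V^a)+o(1)\Big)<0\quad\text{for all }i.
\]
This contradicts Proposition \ref{prop:gauss}.

By separation of convex sets, there is a nonzero vector $(c_i)$, with $c_i\ge0$, such that $\sum c_i\delta_i(\mf V)\ge0$ for all competitors. Suppose that $c_j=0<c_i$. Replace $U_j$ by $\chi U_j$, and $U_i$ by its harmonic extension in $B$. Since $U_i$ is nonnegative and homogeneous of positive degree, it is not harmonic, and the sum becomes negative. Hence all the $c_i$ are positive.
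\end{proof}

For $Y\in C_c^\infty(\R^N,\R^N)$ put $\cT(\phi)[Y]=\int(|\nabla\phi|^2\dv Y-2\nabla\phi\cdot DY\nabla\phi)\,dx$.

\begin{lemma}\label{lem:indep}
Let $N\ge k-1$ and let $\mf U$ be a continuous optimal cone in $\R^N$. Any $k-1$ of the linear forms $\cT(U_1),\dots,\cT(U_k)$ are linearly independent.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:min} we may assume that $\mf U$ is a segregated minimizer. We use the following part of \cite[Theorem 1.7]{GS}. For a segregated minimizer with $d=k$ and no identically zero component, the set where at least two components vanish has Hausdorff dimension at most $N-1$, and the set $\Sigma$ where at least three vanish has dimension at most $N-2$. In particular $\R^N\setminus\Sigma$ is connected.

Suppose that $\sum b_i\cT(U_i)=0$. It suffices to show that all the $b_i$ are equal. Near a point where exactly $U_i$ and $U_j$ vanish, the other components are positive and harmonic. There $U_iU_j=0$, and by minimality $U_i-U_j$ is harmonic. It is not identically zero, so it changes sign. Near a regular point of its nodal set we have $\cT(U_i)=-\cT(U_j)\ne0$, whence $b_i=b_j$.

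Thus the function assigning to $x\notin\Sigma$ the value $b_i$, for any $i$ with $U_i(x)=0$, is well defined and locally constant. Hence it is constant. Every index $i$ occurs, because $\nu_{N,k}<\nu_{N,k-1}$ implies $\prod_{j\ne i}U_j\not\equiv0$.
\end{proof}

\section{New Liouville-type theorems}\label{s:liou}

\subsection{A substitute for minimality}
Let $u_{(1)}\ge\dots\ge u_{(d)}$ be the components of a solution, arranged in decreasing order at each point. Set
\[
\Pi=u_{(1)}\cdots u_{(k-1)},\qquad m=u_{(k)},\qquad\mu=\beta\Pi^2m.
\]
Comparing monomials, and testing the equation with a cut-off, we have for every constant $c$
\begin{equation}\label{mu}
V_i\le C\beta\Pi^2,\qquad V_iu_i\le C\mu,\qquad\mu\le\sum_iV_iu_i,\qquad\int_{B_2}V_iu_i\le C\big(\|u_i-c\|_{L^1(B_3)}+F\big).
\end{equation}

\begin{proposition}\label{prop:key}
Let $\mf u_n$ be solutions in open sets exhausting $\Omega$, with arbitrary $\beta_n$ and with $F_n\to0$. Suppose that $\mf u_n-\mf c_n$ is bounded in $L^1_\loc(\Omega)$ for some constant vectors $\mf c_n$. Let $I\subset[d]$, $1\le|I|\le k-1$, and suppose that in $L^1_\loc(\Omega)$
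\[
u_{j,n}\to0\quad\text{for }j\notin I,\qquad\min_{i\in I}u_{i,n}\to g.
\]
Then $g$ is superharmonic.
\end{proposition}

The proof rests on a Hardy-type inequality. For a solution in $B_3$, a number $K>1$, and $x\in B_2$, let
\[
\rho(x)=\sup\Big\{r\le\tfrac14:\ \beta r^2\sup_{B_r(x)}\Pi^2\le K\Big\}.
\]
This function is positive and $1$-Lipschitz, and $\beta\rho^2\sup_{B_\rho(x)}\Pi^2=K$ where $\rho<1/4$.

\begin{lemma}\label{lem:hardy}
Let $\sigma=\frac1{4(k-1)}$. There are $K_0$ and $C$ such that, for $K\ge K_0$,
\[
\int_{B_{3/2}}\frac m{\rho^2}\le16\int_{B_{3/2}}m+CK^{-\sigma}\int_{B_2}(\mu+F).
\]
\end{lemma}
\begin{proof}
Where $\rho=1/4$ there is nothing to prove. Where $\beta\rho^2\Pi^2\ge K^{1/2}$, we have $m/\rho^2\le K^{-1/2}\mu$. Let $x\in B_{3/2}$ be any other point with $m(x)>0$. Put $R=2\rho(x)$, let $G$ be the Green function of $B_R(x)$ with pole $x$, and set
\[
M=\int G\,(\mu+F)\ge cR^2F.
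\]
By \eqref{mu}, the mean of $u_j$ on $\partial B_R(x)$ is at most $u_j(x)+CM$. As $\Delta u_j\ge-F$, the Poisson formula gives $u_j\le C\delta^{1-N}(u_j(x)+M)$ in $B_{(1-\delta/2)R}(x)$, for $0<\delta\le1$. The $k-1$ largest components at $x$ are all at least $m(x)$. So, in the same ball,
\[
\beta\rho(x)^2\Pi^2\le K^{1/2}\Big(C\delta^{1-N}\big(1+M/m(x)\big)\Big)^{2k-2}.
\]
For $y\in B_R(x)$ let $\delta=1-|y-x|/R$ and $t=\rho(y)/\rho(x)$. If $t\le\delta$, then $\rho(y)<1/4$ and $B_{\rho(y)}(y)$ lies in that ball. Hence
\[
1+M/m(x)\ge cK^\sigma\delta^{N-1}t^{-1/(k-1)}\qquad\text{if }t\le\delta.
\]
Taking $y=x$ and $K_0$ large, we get $M\ge m(x)$ and $m(x)/M\le CK^{-\sigma}$. With $\theta=\frac1{(k-1)(N-1)}$, we deduce that
\[
\delta\,m(x)/M\le CK^{-\sigma}t^\theta\qquad\text{for all }y\in B_R(x).
\]
Indeed, this is immediate if $\delta\le t^\theta$. Otherwise $t\le t^\theta<\delta$, and the left side is at most $CK^{-\sigma}\delta^{2-N}t^{(N-1)\theta}\le CK^{-\sigma}t^\theta$.

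Now $G(y)\le C\delta R|x-y|^{1-N}$ and $\rho(y)+|x-y|\le5\rho(x)$. Therefore
\[
\frac{m(x)}{\rho(x)^2}=\frac1{\rho(x)^2}\int\frac{m(x)}M\,G\,(\mu+F)\le CK^{-\sigma}\int_{B_2}\frac{\rho(y)^\theta\,(\mu(y)+F)}{(\rho(y)+|x-y|)^{1+\theta}\,|x-y|^{N-1}}\,dy.
\]
For fixed $y$, the integral of the kernel over $x\in\R^N$ equals $|\Sph^{N-1}|/\theta$. Fubini's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By scaling, we may assume that $\overline{B_3}\subset\Omega$ and test with a nonnegative $\zeta\in C_c^\infty(B_1)$. We omit the index $n$, and write $g=\min_Iu_i$ and $h=\sum_{j\notin I}u_j$. Since $|I|\le k-1$, we have $m\le h$.

As $\rho$ is $1$-Lipschitz, there are balls $B^a=B_{\rho_a/10}(x_a)$ with bounded overlap, where $x_a\in\overline{B_1}$ and $\rho_a=\rho(x_a)$, and a Whitney decomposition $\zeta=\sum\zeta_a$ with
\[
\zeta_a\in C_c^\infty(B^a),\qquad0\le\zeta_a\le C,\qquad|\Delta\zeta_a|\le C\rho_a^{-2}.
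\]
Here $C$ depends on $\zeta$ but not on $K$. If $g\le m$ in $B^a$, then $\int g\Delta\zeta_a\le C\int_{B^a}m/\rho^2$.

Otherwise $g(z)>m(z)$ at some $z\in B^a$. Let $i_1,\dots,i_k$ be the indices of the $k$ largest components at $z$, in decreasing order. Then $j:=i_k\notin I$. In $B_{\rho_a}(x_a)$ we have $0\le V_i\le CK\rho_a^{-2}$. Applying the Harnack inequality twice gives
\[
u_{(l)}\le C_K(u_{i_l}+\rho_a^2F)\qquad\text{in }B^a,\quad l=1,\dots,k.
\]
Where $m\ge2C_K\rho_a^2F$, it follows that $u_{(l)}\le2C_Ku_{i_l}$, and so $\mu\le C_K'V_ju_j$. At the other points of $B^a$, $\mu\le K\rho_a^{-2}m\le C_K'F$. Moreover $\Delta g\le C(\mu+F)$ in the sense of distributions, by Kato's inequality. Hence
\[
\int g\Delta\zeta_a\le C_K''\int_{B^a}\Big(\sum_{j\notin I}V_ju_j+F\Big).
\]
Summing over $a$, and using Lemma \ref{lem:hardy} and \eqref{mu}, we find
\[
\int g\Delta\zeta\le CK^{-\sigma}\int_{B_2}(\mu+F)+C_K'''\big(\|h\|_{L^1(B_3)}+F\big).
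\]
By \eqref{mu}, $\int_{B_2}\mu$ is bounded in $n$. Let $n\to\infty$, and then $K\to\infty$.
\end{proof}

\subsection{Liouville theorem for blow-up limits}

\begin{theorem}\label{thm:liou}
Let $0<\alpha<1$. Let $\mf u_n$ be solutions in balls exhausting $\R^N$, with $F_n\to0$ and bounded $C^{0,\alpha}$ seminorms. Suppose that $\mf u_n-\mf u_n(0)$ converges locally uniformly to a nonconstant map. Suppose also that $u_{j,n}(0)\to\infty$ for $j\in D$, and that $u_{i,n}(0)$ converges for $i\in A=[d]\setminus D$. Then $\alpha\ge\nu_{N,\ell}$, where $\ell=\max\{k-|D|,1\}$.
\end{theorem}
\begin{proof}
We pass to subsequences freely.

\emph{Step 1) The diverging components.} Let $c_{j,n}=u_{j,n}(0)$ for $j\in D$ and $c_{i,n}=0$ for $i\in A$, so that $\mf u_n-\mf c_n\to\mf v$. By \eqref{mu}, each $V_iu_i$ is bounded in $L^1_\loc$. Testing the equations with $(\mf u_n-\mf c_n)\varphi^2$, and then with $(\mf u_n-\mf c_n-\mf v)\varphi^2$, shows that the convergence is strong in $H^1_\loc$.

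Let $j\in D$. A monomial of $V_ju_j$ containing an index $i\in A$ is at most $(u_i/u_j)V_iu_i$, so it tends to $0$ in $L^1_\loc$. Every other monomial is a bounded constant times $1+o(1)$. Thus $\Delta v_j$ is constant, and since $\alpha<1$, $v_j$ is constant. From now on $\mf v=(v_i)_{i\in A}$. This map is nonconstant, and its components are nonnegative and subharmonic.

\emph{Step 2) The limit problem.} Let $\kappa_n$ be $\beta_n$ times the squared product of the $k-\ell$ largest $c_{j,n}$, $j\in D$, and let $\kappa_n\to\kappa\in[0,\infty]$.

If $\kappa<\infty$, then $2\Delta v_i=\partial_iW_\infty(\mf v)$, where $W_\infty=\sum_{J\subseteq A,|J|=\ell}a_Jv_J^2$ and $\kappa\le a_J\le C\kappa$. As $\mf v$ cannot be harmonic, $\kappa>0$. In this case we put $P=W_\infty(\mf v)$.

If $\kappa=\infty$, the $L^1$ bound gives $v_J\equiv0$ for all $J\subseteq A$ with $|J|=\ell$. In particular $\ell\ge2$. Every $k$-set $L$ then contains at least $\ell$ indices of $A$, so $\min_Lu_{i,n}\to0$ locally uniformly. Since $\beta\gamma_Lu_L^2\le(\min_Lu_i)\sum_iV_iu_i$, we get $\beta_nW(\mf u_n)\to0$ in $L^1_\loc$. In this case we put $P=0$.

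In both cases, multiplying the equations by $u_i\varphi$ and by $Y\cdot\nabla u_i$ gives
\begin{equation}\label{stat}
\int(|\nabla\mf v|^2+\ell P)\varphi=-\sum_i\int v_i\nabla v_i\cdot\nabla\varphi,\qquad\sum_i\cT(v_i)[Y]+\int P\dv Y=0.
\end{equation}

\emph{Step 3) Blow-down.} Let $\mf v^r=\mf v(r\,\cdot)$, and define
\[
H(r)=\|\mf v^r\|^2,\qquad Q(r)=r^2\av{P(r\,\cdot)},\qquad E(r)=\av{|\nabla\mf v^r|^2}+Q(r),\qquad\cN=E/H.
\]
All terms in \eqref{stat} have polynomial growth in mean, so we may take $\varphi=e^{-|x|^2/2r^2}$ and $Y=x\varphi$. This yields
\[
rH'=2\av{\mf v^r\cdot\Lambda\mf v^r}=2E+2(\ell-1)Q,\qquad rE'=2\|\Lambda\mf v^r\|^2+2Q,
\]
and therefore $r\cN'\ge2\|\Lambda\mf v^r-\cN\mf v^r\|^2/H$. Since $rH'\ge2\cN H$ and $H\le Cr^{2\alpha}$ for large $r$, the function $\cN$ increases to a limit $a\in(0,\alpha]$.

Choose $r_m\to\infty$ with $r_m\cN'(r_m)\to0$. The maps $\mf v^{r_m}/\sqrt{H(r_m)}$ converge, weakly in $H^1_G$ and strongly in $L^2$, to some $\mf w\ne0$. It is homogeneous of degree $a$, with nonnegative subharmonic components. Moreover $w_J=0$ for all $J\subseteq A$ with $|J|=\ell$. This is clear if $\kappa=\infty$. If $\kappa<\infty$, it follows from $Q\le\alpha H$, the monotonicity of $H$, and Fatou's lemma.

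\emph{Step 4) Conclusion.} Let $I=\{i\in A:w_i\ne0\}$. If $|I|\ge\ell$, then \eqref{polar} gives $a\ge\nu_{N,\ell}$.

If $|I|<\ell$, then $|I\cup D|\le k-1$. By a diagonal choice, $\mf w$ is the $L^1_\loc$ limit of the $A$-components of rescaled solutions. Their forcing terms tend to $0$, and their $D$-components diverge with vanishing oscillation. Proposition \ref{prop:key}, applied to $I\cup D$, shows that $\min_Iw_i$ is superharmonic. Being nonnegative and homogeneous of positive degree, it vanishes. Hence $|I|\ge2$, the tuple $(w_i)_{i\in I}$ is admissible, and $a\ge\nu_{N,|I|}>\nu_{N,\ell}$.
\end{proof}

\section{Interior uniform H\"older bounds}\label{s:int}

\subsection{Exponents below the threshold}

\begin{lemma}\label{lemma:blow}
If \eqref{est} fails for some $\alpha\in(0,1)$, there are solutions $\mf u_n$ in $B_{2R_n}$, with $R_n\to\infty$, such that
\[
[\mf u_n]_{C^{0,\alpha}(B_{2R_n})}\le C,\qquad\osc_{\overline{B_1}}\mf u_n\ge1,\qquad\osc_{B_{2R_n}}\mf u_n+R_n^2F_n=o(R_n^\alpha).
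\]
\end{lemma}
\begin{proof}
Let $\delta(x)=\frac34-|x|$. There are solutions $\hat{\mf u}_n$ in $B_1$, with $\osc\hat{\mf u}_n+\hat F_n\le1$, for which
\[
L_n=\sup_{x\ne y\in B_{3/4}}\min\{\delta(x),\delta(y)\}^\alpha\,\frac{|\hat{\mf u}_n(x)-\hat{\mf u}_n(y)|}{|x-y|^\alpha}\to\infty.
\]
Each $L_n$ is finite. Take $x_n,y_n$ achieving at least $L_n/2$, with $\delta(x_n)\le\delta(y_n)$. Set $r_n=|x_n-y_n|$, $a_n=|\hat{\mf u}_n(x_n)-\hat{\mf u}_n(y_n)|\le1$ and $R_n=\delta(x_n)/(4r_n)$. Then $a_n(4R_n)^\alpha\ge L_n/2$, and $\mf u_n=\hat{\mf u}_n(x_n+r_n\,\cdot)/a_n$ has the required properties.
\end{proof}

A subsequence of these solutions satisfies the hypotheses of Theorem \ref{thm:liou}, so $\alpha\ge\nu_{N,k}$. This proves Theorem \ref{thm:int} for $\alpha<\nu_{N,k}$.

\subsection{The endpoint exponent}
Now let $N=2$ or $N\ge k-1$, and write $\nu=\nu_{N,k}$ and $q=q_\nu$. Fix $\eta\in C_c^\infty(B_{3/2})$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. Consider a solution in $B_{2R}$ such that
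\begin{equation}\label{small}
\sup_{B_{2R}}|\mf u|+R^2F\le\varepsilon R^\nu.
\end{equation}
For $0<r\le R$ define
\[
\mf U(x)=r^{-\nu}\eta(rx/R)\mf u(rx),\qquad\cV_i(x)=r^2V_i(rx),\qquad P(x)=r^{2-2\nu}\eta(rx/R)^2\beta W(\mf u(rx)).
\]
Put $\dot{\mf U}=r\partial_r\mf U=\Lambda\mf U-\nu\mf U$, and
\[
h(r)=\|\mf U\|^2,\quad\cW(r)=\sum_iq(U_i)+\av P,\quad\cD(r)=\|\dot{\mf U}\|^2+\av P,\quad e(r)=\varepsilon^2(r/R)^{2-2\nu}.
\]
For $X\in C_c^\infty(\R^N,\R^N)$ let $\delta q(\phi)[X]=\frac d{dt}q(\phi\circ(\mathrm{id}+tX))|_{t=0}$. This is a continuous quadratic form in $\phi\in H^1_G$. If $\varrho$ is the Gaussian density, then
\begin{equation}\label{dq}
\delta q(\phi)[X]=-\cT(\phi)[\varrho X]+2\av{(\Lambda\phi-\nu\phi)\,X\cdot\nabla\phi},
\end{equation}
as one checks first for smooth $\phi$.

\begin{lemma}\label{lem:weiss}
With constants depending on $X$ in the last formula,
\begin{gather}
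q(U_i)+\av{\cV_iU_i^2}=\av{U_i\dot U_i}+O(e),\label{Wa}\\
rh'=2\cW+2(k-1)\av P+O(e),\qquad r\cW'\ge2\cD-Ce,\label{Wb}\\
\sum_i\delta q(U_i)[X]=2\sum_i\av{\dot U_i\,X\cdot\nabla U_i}+O(\av P+e).\label{Wc}
\end{gather}
\end{lemma}
\begin{proof}
We have
\[
\Delta U_i=\cV_iU_i+g_i,\qquad\sum_i\cV_iU_i^2=kP,\qquad2\sum_i\cV_iU_i\nabla U_i=\nabla P+g_0.
\]
In $B_{R/r}$, $g_0=0$ and $|g_i|\le\varepsilon(r/R)^{2-\nu}$. Outside this ball there are also terms containing derivatives of $\eta$, but the Gaussian density is at most $e^{-R^2/2r^2}$. By \eqref{small} and Caccioppoli's inequality, $|\mf U|\le\varepsilon(R/r)^\nu$ and
\[
\int_{B_s}(|\nabla\mf U|^2+P)\le Cs^{N-2}\varepsilon^2(R/r)^{2\nu}\qquad\text{for all }s>0.
\]
The same bound holds with $P$ replaced by its version without cut-off, for $s\le3R/2r$. Hence the Gaussian means of $(1+|x|)|g_i|(|\mf U|+|\nabla\mf U|)$ and of $(1+|x|)|g_0|$ are $O(e)$.

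Now use $q(U_i,\phi)=\av{(\dot U_i-\Delta U_i)\phi}$. The choice $\phi=U_i$ gives \eqref{Wa} and the formula for $h'$. The choice $\phi=X\cdot\nabla U_i$ gives \eqref{Wc}. The choice $\phi=\dot U_i$, together with $r\partial_rP=(2-2\nu)P+\Lambda P$, gives
\[
r\cW'=2\|\dot{\mf U}\|^2+2(1+(k-1)\nu)\av P+O(e).\qedhere
\]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:int}]
Suppose that \eqref{est} fails for $\alpha=\nu$, and take $\mf u_n$ from Lemma \ref{lemma:blow}. We usually omit the index $n$, and we pass to subsequences freely.

\emph{Step 1) Normalization.} Since $\nu<\nu_{N,k-1}$, Theorem \ref{thm:liou} shows that $\mf u_n(0)$ is bounded. So \eqref{small} holds with $\varepsilon_n\to0$. The proof of that theorem also shows that $\liminf\beta_n>0$, and that the limit $\mf v$ has $H$ nondecreasing and $\cN(t)\to\nu$ as $t\to\infty$. For fixed $t$,
\[
h_n(t)\to t^{-2\nu}H(t)>0,\qquad\cW_n(t)/h_n(t)\to\cN(t)-\nu.
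\]
Choose $t_n\to\infty$ slowly enough, and replace $\mf u_n$ by $\mf u_n(t_n\,\cdot)/(t_n^\nu h_n(t_n)^{1/2})$ and $R_n$ by $R_n/t_n$. We then have
\[
R_n\to\infty,\qquad\beta_n\to\infty,\qquad\varepsilon_n\to0,\qquad h(1)=1,\qquad\cW(1)\to0.
\]
By \eqref{small}, $h(R_n)\to0$ and $\cW(R_n)\to0$. Since $\int_0^{R_n}e\,dr/r\to0$, \eqref{Wb} gives
\begin{equation}\label{pinch}
\sup_{[1,R_n]}|\cW|\to0,\qquad\int_1^{R_n}\cD\,\frac{dr}r\to0.
\end{equation}
Moreover $\cW+Ce$ is nondecreasing for a suitable $C$. So, by \eqref{Wb} and \eqref{pinch}, $h$ differs uniformly by $o(1)$ from a convex function of $\log r$. Hence $h\le2$ on $[1,R_n]$. By the mean value inequality and \eqref{small}, $\sup_{B_s}|\mf u|\le Cs^\nu$ for $1\le s\le2R_n$.

The maps $s^{-\nu}\mf u(s\,\cdot)$, $1\le s\le\frac32R_n$, are thus bounded solutions in $B_{4/3}$ with parameter at least $\beta_ns^2$. By the case $\alpha<\nu$, they are locally uniformly H\"older continuous. Since $\mu\ge\beta m^{2k-1}$, the $L^1$ bound in \eqref{mu} shows that their $k$-th largest component is at most $C(\beta_ns^2)^{-c}$ in $B_1$, for some $c>0$. Consequently, for $1\le r\le R_n$,
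\begin{equation}\label{tau}
U_{(k)}(x)\le\tau(r)(1+|x|),\qquad\tau(r):=C(\beta_nr^2)^{-c},\qquad\int_1^\infty\tau\,\frac{dr}r\to0.
\end{equation}

\emph{Step 2) Limit cones.} Fix $h_0\in(0,1)$, and let $r_n$ be the first radius after $1$ with $h(r_n)=h_0$. By \eqref{small}, $R_n/r_n\to\infty$. For any $s_n\in[1,r_n]$, the maps $\mf U$ at $r=s_n$ converge along a subsequence to some $\mf w\ne0$, locally uniformly and in $H^1_G$. Here we use Step 1 of the proof of Theorem \ref{thm:liou} and the growth bound above.

By \eqref{pinch}, $\mf w$ is $\nu$-homogeneous. By \eqref{tau}, $w_J=0$ for $|J|=k$. Step 4 of the proof of Theorem \ref{thm:liou} shows that $\mf w$ has at least $k$ nonzero components. Any $k$ of them form a continuous optimal cone.

\emph{Step 3) The case $N\ge k-1$.} We claim that, for large $n$,
\begin{equation}\label{loj}
-\cW\le C(\cD+e+\tau)\qquad\text{on }[1,r_n].
\end{equation}
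Together with \eqref{Wb}, this gives the contradiction $1-h_0\le C\int_1^{r_n}(\cD+e+\tau)\,dr/r\to0$.

Suppose that \eqref{loj} is false. Then there are radii $s_n\in[1,r_n]$ at which $\cW/\sigma^2\to-\infty$, where $\sigma^2=\cD+e+\tau$. In particular $\sigma\to0$. Let $\mf w$ be the limit at these radii, and let $J$ index $k$ of its nonzero components.

We first show that the other components are negligible. For $l\notin J$, there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{extra}
q(U_l)+\av{\cV_lU_l^2}\ge\delta\av{|\nabla U_l|^2+U_l^2}.
\end{equation}
Otherwise $U_l/\|U_l\|$ converges weakly along a subsequence to some $\phi\ne0$ with $q(\phi)\le0$. For each $i\in J$, this $\phi$ vanishes on $A_i=\{w_{J\setminus\{i\}}>0\}$, since $\cV_l\to\infty$ there. By Proposition \ref{prop:gauss} and Lemma \ref{lem:slack}, $q\ge0$ on the space of functions vanishing on $A_i$. So $q$ vanishes on the span of $\phi$ and $w_i$. Some nontrivial combination of the two has mean zero, and it must vanish by the Poincar\'e inequality, because $\nu<1$. Thus every $w_i$, $i\in J$, is proportional to $\phi$. This contradicts $w_J=0$.

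By \eqref{extra} and \eqref{Wa}, $\|U_l\|_{H^1_G}=O(\sigma)$ for $l\notin J$. Hence \eqref{Wa} and \eqref{Wc} give
\begin{equation}\label{three}
q(U_i)=O(\sigma),\qquad\sum_{i\in J}q(U_i)=\cW+O(\sigma^2),\qquad\sum_{i\in J}\delta q(U_i)[X]=O(\sigma)
\end{equation}
for each fixed $X$. In particular $\cW=O(\sigma)$.

We now equalize the $q(U_i)$ by a domain variation. Let $J'\subset J$ have $k-1$ elements. By Lemma \ref{lem:indep} and \eqref{dq}, there are fields $X_1,\dots,X_{k-1}$ for which the matrix $(\delta q(w_i)[X_a])_{i\in J',\,a}$ is invertible. By strong convergence, we can therefore find $X=\sum t_aX_a$, with $t_a=O(\sigma)$, such that
\[
q(U_i)+\delta q(U_i)[X]=\cW/k\qquad\text{for }i\in J'.
\]
By \eqref{three}, the same equality holds for the remaining index of $J$, up to $O(\sigma^2)$. Let $\tilde U_i=U_i\circ(\mathrm{id}+X)$. A change of variables and Taylor's formula in $(t_a)$ give $q(\tilde U_i)=\cW/k+O(\sigma^2)$ for all $i\in J$.

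By \eqref{tau}, the functions $\phi_i=(\tilde U_i-2\tau(1+|x|))^+$, $i\in J$, have zero product. Also
\[
q(\phi_i)\le q(\tilde U_i)+C\tau=\cW/k+O(\sigma^2)<0.
\]
This contradicts Proposition \ref{prop:gauss}, and proves \eqref{loj}.

\emph{Step 4) The case $N=2$.} Each nonzero component of a limit $\mf w$ has a zero on $\Sph^1$. Otherwise $k-1$ other nonzero components would have zero product, contradicting $\nu<\nu_{2,k-1}$. So each of them is positive on a set of length at least $\pi/\nu$. As $(k+1)\pi/\nu>2\pi(k-1)$, there are exactly $k$ of them.

By compactness, the $k$-th largest of the norms $\|U_i\|$ is bounded below on $[1,r_n]$, and the next one, if any, tends to $0$ uniformly. By continuity in $r$, the set $J$ of the $k$ largest does not depend on $r$. For $i\in J$ let $I_i(r)=\int_{B_r}|\nabla u_i|^2$. Again by compactness, $r^{-2\nu}I_i(r)$ and $\|U_i\|_{L^2(\Sph^1)}$ are bounded below on $[1,r_n]$.

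On $\Sph^1$, the functions $(U_i-2\tau)^+$, $i\in J$, have zero product. For large $n$ each of them has a zero, for the same reason as above. The lengths $L_i$ of their positivity sets satisfy $\sum L_i\le2\pi(k-1)$, so $\sum\pi/L_i\ge k\nu$. Moreover $\|\partial_\theta U_i\|_{L^2(\Sph^1)}\ge(\pi/L_i)(1-C\tau)\|U_i\|_{L^2(\Sph^1)}$. As in \cite{ACF},
\[
rI_i'\ge\frac{2\pi}{L_i}(1-C\tau)\int_{\partial B_r}u_i\partial_ru_i\ge\frac{2\pi}{L_i}(1-C\tau-Ce)\,I_i.
\]
Summing the logarithmic derivatives and integrating, we get
\[
\prod_{i\in J}r_n^{-2\nu}I_i(r_n)\ge(1-o(1))\prod_{i\in J}I_i(1).
\]
The right side has a positive limit which does not depend on $h_0$. The left side is at most $(Ch_0+o(1))^k$, with $C$ independent of $h_0$, because $\av{|\nabla\mf U|^2}\le\cW+\nu h$. For small $h_0$ this is a contradiction.
\end{proof}

\section{Global H\"older bounds}\label{s:glob}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
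For fixed $\beta$, linear theory gives $\mf u\in C^{0,\alpha}(\overline\Omega)$. Suppose that there are solutions with $\|\mf u_n\|_\infty+F_n+\operatorname{Lip}\boldsymbol\psi_n\le1$ and $L_n=[\mf u_n]_{C^{0,\alpha}(\overline\Omega)}\to\infty$. There are $z_n\in\partial\Omega$ and $r_n>0$ such that
\[
\osc_{\Omega\cap B_{r_n}(z_n)}\mf u_n\ge cL_nr_n^\alpha.
\]
To see this, take $x,y\in\Omega$ with H\"older quotient at least $L_n/2$. Let $z_n$ be a boundary point nearest to $x$, and put $\delta=|x-z_n|$. If $|x-y|\ge\delta/2$, take $r_n=4|x-y|$. Otherwise take $r_n=2\delta$ and apply Theorem \ref{thm:int} in $B_\delta(x)$.

Necessarily $r_n\to0$. Let $\mf v_n=\mf u_n(z_n+r_n\,\cdot)/(L_nr_n^\alpha)$, extended to $\R^N$ with bounded H\"older seminorm. Along a subsequence, the rescaled domains converge to a half-space $\mathbb H$, and $\mf v_n-\mf v_n(0)\to\mf v$ locally uniformly. The rescaled forcing terms and the Lipschitz constants of the rescaled boundary data tend to $0$. So $\mf v$ is nonconstant and subharmonic in $\mathbb H$, vanishes on $\partial\mathbb H$, and grows sublinearly. By the Phragm\'en--Lindel\"of principle, $v_i\le0$ for all $i$.

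We may assume that $v_{i,n}(0)\to c_i\in[0,\infty]$. Let $I=\{i:c_i>0\}$. The assumption on $\boldsymbol\psi_n$ gives $|I|\le k-1$. For $j\notin I$ we also have $v_j\ge0$, so $v_{j,n}\to0$ in $\mathbb H$.

If $c_i<\infty$ for some $i\in I$, then $\min_I(c_i+v_i)$ is superharmonic in $\mathbb H$ by Proposition \ref{prop:key}. It is nonnegative, and positive near $\partial\mathbb H$, hence positive in $\mathbb H$. In every case, then, the $v_{i,n}$ with $i\in I$ are locally bounded away from $0$. Each $k$-set contains an index outside $I$, so by \eqref{mu}
\[
V_iv_{i,n}\le\sum_{j\notin I}\frac{v_{j,n}}{v_{i,n}}\,V_jv_{j,n}\to0\qquad\text{in }L^1_\loc(\mathbb H),\quad i\in I.
\]
Thus $\mf v$ is harmonic in $\mathbb H$. The Phragm\'en--Lindel\"of principle gives $\mf v=0$, a contradiction.
\end{proof}

\section{Limit problem with partial segregation}\label{s:lim}

\begin{proof}[Proof of Corollary \ref{cor}]
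Let $\mf v$ be a segregated minimizer. Comparison with $(v_i-s\varphi)^+$, $\varphi\ge0$, shows that $v_i$ is subharmonic, hence locally bounded. As in \cite[Section 6]{Gia}, we penalize the distance from $\mf v$. On a compactly contained ball $B$, let $\mf u_\beta$ minimize
\[
\int_B\big(|\nabla\mf u|^2+\beta W(\mf u)+|\mf u-\mf v|^2\big)
\]
with the trace of $\mf v$. By truncation, $0\le u_{i,\beta}\le\sup_Bv_i$. So $\mf u_\beta$ solves \eqref{sys} with the bounded forcing term $\mf v-\mf u_\beta$. Any weak limit $\tilde{\mf v}$, as $\beta\to\infty$, satisfies the constraint and
\[
\int_B\big(|\nabla\tilde{\mf v}|^2+|\tilde{\mf v}-\mf v|^2\big)\le\int_B|\nabla\mf v|^2\le\int_B|\nabla\tilde{\mf v}|^2.
\]
Hence $\tilde{\mf v}=\mf v$, and Theorem \ref{thm:int} gives the regularity. For $N\ge k-1$, Proposition \ref{prop:min} provides a $\nu_k$-homogeneous segregated minimizer, to which we may add $d-k$ zero components. This proves optimality.
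\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may take $d=k$, setting the other components equal to zero. Let $\nu=\nu_{N,k}$. It suffices to find uniformly bounded solutions $\mf u_\beta$, with $\mf f=0$, which converge in $L^2(B_1)$ to a nonzero $\nu$-homogeneous map $\mf v$. Indeed, such a map is not in $C^{0,\alpha}(B_{1/2})$ for any $\alpha>\nu$.

\emph{The case $N\ge k-1$.} Let $\mf v$ be the minimizing cone of Proposition \ref{prop:min}. Let $\mf u_\beta$ minimize $\int_{B_1}(|\nabla\mf u|^2+\beta W(\mf u))$ with the trace of $\mf v$. By truncation we may take these maps nonnegative and uniformly bounded. Any weak limit $\tilde{\mf v}$ satisfies the constraint and has the same energy as $\mf v$ in $B_1$. Extended by $\mf v$ outside $B_1$, it is therefore a segregated minimizer.

By Corollary \ref{cor}, both maps are continuous, so their components are harmonic where positive. Every connected component of $\{v_i>0\}$ is a cone and meets the exterior of $B_1$. By analytic continuation, $\tilde v_i=v_i$ on $\{v_i>0\}$. Equality of the energies then forces $\nabla\tilde v_i=0$ a.e. on $\{v_i=0\}$. So $\tilde{\mf v}=\mf v$.

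\emph{The case $N=2$.} Let $\mf v$ be the explicit optimal cone of Section \ref{s:pre}. Its energy in $B_1$ is $\nu\int_{\partial B_1}|\mf v|^2$. Minimize the same functional, with the trace of $\mf v$, among maps satisfying $u_{i+1}(r,\theta)=u_i(r,\theta-2\pi/k)$, with indices modulo $k$. The minimizers $\mf u_\beta$ can be taken with $0\le u_{i,\beta}\le1$, and by symmetry they solve \eqref{sys}.

Any weak limit $\tilde{\mf v}$ is symmetric, has zero product, and has no more energy than $\mf v$. On almost every circle centred at $0$, each $\tilde v_i$ vanishes on a set of angular measure at least $2\pi/k$. Hence
\[
\nu\int_{\partial B_1}|\mf v|^2\ge\int_{B_1}\Big(|\partial_r\tilde{\mf v}|^2+\frac{\nu^2}{r^2}|\tilde{\mf v}|^2\Big)=\int_{B_1}\Big|\partial_r\tilde{\mf v}-\frac\nu r\tilde{\mf v}\Big|^2+\nu\int_{\partial B_1}|\mf v|^2.
\]
So $\tilde{\mf v}$ is $\nu$-homogeneous, and $\tilde{\mf v}=\mf v$.
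\end{proof}

\end{document}
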